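\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{question}[theo]{Question}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Shaf}{\Sha^{\rm f}}
\newcommand{\kbar}{\overline k}
\newcommand{\Xbar}{\overline X}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\nr}{{\rm nr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\disc}{disc}

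\title[Abelianized sections without zero-cycles]
{Abelianized Galois sections without zero-cycles over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $k$ be a number field with absolute Galois group $\Gamma=\Gal(\kbar|k)$, and let $X$
be a smooth projective geometrically integral $k$-variety. Write $\Xbar=X\times_k\kbar$.
Omitting base points, the \'etale fundamental groups form an exact sequence
\begin{equation}\label{full}
1\to\pi_1(\Xbar)\to\pi_1(X)\to\Gamma\to1.
\end{equation}
The group $\pi_1(\Xbar)$ maps onto the full Tate module of the Albanese variety $\Alb_X$,
and pushing out along this map gives
\begin{equation}\label{ab}
1\to T(\Alb_X)\to\Pi\to\Gamma\to1.
\end{equation}
For a curve, $T(\Alb_X)$ is the abelianization of $\pi_1(\Xbar)$. A rational point splits
both sequences (all splittings are meant to be continuous). The weak form of Grothendieck's
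Section Conjecture asserts a converse.

\begin{conj}\label{conj}
If $X$ is a curve of genus at least $2$ and {\rm(\ref{full})} splits, then
$X(k)\neq\emptyset$.
\end{conj}

Harari and Szamuely \cite{hs} approached the conjecture through (\ref{ab}). Denote by
$\Div B$ the maximal divisible subgroup of an abelian group $B$, and by $\Alb^1_X$ the
Albanese torsor of $X$. Their Theorem 1.2 states that
\begin{equation}\label{crit}
\text{(\ref{ab}) splits}\quad\Longleftrightarrow\quad[\Alb^1_X]\in\Div H^1(k,\Alb_X).
\end{equation}
Together with Flynn they obtained curves of genus $2$ over $\Q$ that have points everywhere
locally and for which (\ref{ab}) does not split. In these examples the Mordell--Weil group
is large enough to force $\Div H^1(k,\Alb_X)=0$. What happens in general was left open
(\cite{hs}, Question 3.1 and Section 4).

\begin{question}\label{question}
Assume that $X$ has points everywhere locally, so that $[\Alb^1_X]$ lies in the
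Tate--Shafarevich group $\Sha(\Alb_X)$. When does {\rm(\ref{ab})} split? Can it split for
a curve of genus at least $2$ that has no zero-cycle of degree~$1$?
\end{question}

The divisibility of elements of $\Sha(A)$ inside $H^1(k,A)$, for an abelian variety $A$,
was first studied by Cassels \cite{cassels} and Bashmakov \cite{bash}. Since \cite{hs}
there has been progress in several directions. \c Ciperiani and Stix \cite{cs1}, \cite{cs2}
analysed $\Sha(A)\cap\Div H^1(k,A)$, most completely for elliptic curves over $\Q$. In
genus~$1$, Selmer's cubic is known to give a nonzero element of this intersection (see
\cite{cs1}, \cite{stixbook}). Creutz \cite{creutz} found a criterion for the divisibility
of $\Sha(A)$ in $H^1(k,A)$ by a given integer, along with Jacobians for which it fails.
Esnault and Wittenberg \cite{ew} proved, assuming $\Sha$ to be finite, that the
\emph{birational} analogue of (\ref{ab}) does detect zero-cycles of degree $1$ on curves.
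For recent work on open subvarieties over $p$-adic fields, see Choi \cite{choi}.

In this paper we answer both parts of Question \ref{question}, with no finiteness
assumption on $\Sha$. Following Wuthrich \cite{wuthrich}, define the \emph{fine
Tate--Shafarevich group} $\Shaf(A)\subset\Sha(A)$ as the image in $H^1(k,A)$ of
$$
\ker\Big(H^1(k,A_{\rm tors})\to\prod_vH^1(k_v,A_{\rm tors})\Big).
$$
Write $A^*$ for the dual abelian variety and
$\langle\ ,\ \rangle:\Sha(A)\times\Sha(A^*)\to\Q/\Z$ for the Cassels--Tate pairing.

\begin{theo}\label{duality}
Let $A$ be an abelian variety over $k$. An element of $\Sha(A)$ belongs to $\Div H^1(k,A)$
if and only if it is orthogonal to $\Shaf(A^*)$.

Hence, for $X$ with points everywhere locally, {\rm(\ref{ab})} splits if and only if
$[\Alb^1_X]$ is orthogonal to $\Shaf(\Pic^0_X)$.
\end{theo}

Thus (\ref{ab}) sees precisely the part of the Brauer--Manin obstruction that comes from
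the fine Tate--Shafarevich group. Our main result shows that either outcome can occur,
whatever the field and the genus.

\begin{theo}\label{main}
Let $k$ be any number field and let $g\geq2$. Consider the hyperelliptic curves of genus
$g$ over $k$ that have points everywhere locally, no zero-cycle of degree $1$, and an
absolutely simple Jacobian.

\smallskip
$a)$ There are such curves for which {\rm(\ref{ab})} splits.

$b)$ There are such curves for which {\rm(\ref{ab})}, and hence {\rm(\ref{full})}, does not
split.
\smallskip

\noindent The curves of each kind are Zariski dense in the moduli space of hyperelliptic
curves of genus $g$.
\end{theo}

Part $a)$ is the answer to the second half of Question \ref{question}. Part $b)$ extends
the conclusion of Harari, Szamuely and Flynn to all $k$ and $g$, and uses no information on
Mordell--Weil ranks. The proof of $a)$ also gives the following answer to Bashmakov's
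problem.

\begin{cor}\label{corbash}
Over every number field $k$ and in every dimension $g\geq2$ there is an absolutely simple
Jacobian $A$ with an element of order $2$ in $\Sha(A)$ that lies in $\Div H^1(k,A)$ but not
in $2\,\Sha(A)$.
\end{cor}

Both kinds of curves come from a single family $y^2=d\,f(x)$, on which the quaternion
algebra $(d,x)$ excludes zero-cycles of degree $1$. The $2$-adic behaviour of $f$
determines whether this algebra defines a fine class. When it does not, we choose $d$ so as
to kill the $2$-primary part of $\Shaf$, by the twisting method of Mazur and
Rubin~\cite{mr}.

These results fall short of Conjecture \ref{conj}, which remains open. They determine how
much of it the abelianized sequence can prove for varieties with local points. In the last
section we compare them with the recently announced $p$-adic Section Conjecture
\cite{openai}, which is not used elsewhere.

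Throughout, ${}_nB$ denotes the $n$-torsion and $B\{\ell\}$ the $\ell$-primary torsion of
$B$, and $\Gamma_v$ is a decomposition group at the place $v$.

\section{Proof of Theorem \ref{duality}}

The second assertion of the theorem follows from the first and (\ref{crit}). For the first
we may treat each primary component separately, so fix a prime $\ell$. In this section $n$
runs through the powers of $\ell$. The argument is a version, with restricted ramification,
of the one used by Creutz \cite{creutz}. It is also close to Flach's generalization
\cite{flach} of the Cassels--Tate pairing.

Let $S$ be a finite set of places containing the archimedean ones, those above $\ell$ and
those of bad reduction for $A$. Let $k_S$ be the maximal extension of $k$ unramified
outside $S$, with Galois group $\Gamma_S$. By \cite{adt}, Lemma I.6.1 and Proposition
I.6.5, the group $A(k_S)$ is $\ell$-divisible, and
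$$
W:=H^1(\Gamma_S,A(k_S))\{\ell\}
$$
is the subgroup of $H^1(k,A)\{\ell\}$ formed by the classes that vanish at all $v\notin S$.
The same holds for $A^*$. For a $\Gamma_S$-module $N$, let $\Sha^i_S(N)$ be the group of
classes in $H^i(\Gamma_S,N)$ that vanish at all $v\in S$. The image of $\Sha^1_S({}_nA^*)$
in $H^1(k,A^*)$ is then a subgroup $\Phi_n$ of $\Sha(A^*)$, and $\Phi_n$ increases with
$n$.

\begin{prop}\label{level}
Let $\alpha\in\Sha(A)$ be killed by $n$. Then $\alpha\in nW$ if and only if
$\langle\alpha,\Phi_n\rangle=0$.
\end{prop}

\begin{proof}
The Kummer sequence gives an injection $\partial:W/nW\to H^2(\Gamma_S,{}_nA)$, and
$\partial\alpha$ lies in $\Sha^2_S({}_nA)$. By Poitou--Tate duality (\cite{adt}, Theorem
I.4.10) this last group is dual to $\Sha^1_S({}_nA^*)$. So it is enough to show that the
Poitou--Tate pairing of $\partial\alpha$ with $\eta\in\Sha^1_S({}_nA^*)$ is
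$\pm\langle\alpha,\beta\rangle$, where $\beta\in\Phi_n$ is the image of $\eta$.

Represent $\alpha$ by a cocycle $a:\Gamma_S\to{}_nA$ and $\eta$ by a cocycle $a'$. Choose a
cochain $a_1:\Gamma_S\to{}_{n^2}A$ with $na_1=a$, so that $da_1$ represents
$\partial\alpha$. Let $E_S$ be the group of $S$-units of $k_S$. Since
$H^3(\Gamma_S,E_S)\{\ell\}=0$ (\cite{nsw}, Proposition 8.3.11), we have
$da_1\cup a'=d\varepsilon$ for a $2$-cochain $\varepsilon$ with values in $E_S$. At each
place $v$ the class $\alpha$ vanishes, so $a|_{\Gamma_v}=d(nQ_v)$ for some
$Q_v\in A(\kbar_v)$. The cochain $u_v=a_1|_{\Gamma_v}-dQ_v$ takes values in ${}_nA$ and
satisfies $du_v=da_1|_{\Gamma_v}$. The definition of the Cassels--Tate pairing (\cite{adt},
proof of Proposition I.6.9) reads
$$
\langle\alpha,\beta\rangle=\pm\sum_v\inv_v(u_v\cup a'-\varepsilon).
$$
For $v\notin S$ the point $Q_v$ is defined over an unramified extension, because
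$n^2Q_v\in A(k_v)$. The corresponding cocycle is then unramified with unit values, so it
contributes $0$. The remaining sum over $v\in S$ is, up to sign, the cochain formula for
the Poitou--Tate pairing of $\partial\alpha$ and $\eta$ given in \cite{adt}, \S I.4.
\end{proof}

Theorem \ref{duality} follows from the proposition on letting $n$ grow, in view of the next
lemma.

\begin{lem}
We have $\Div H^1(k,A)\{\ell\}=\bigcap_nnW$ and $\Shaf(A^*)\{\ell\}=\bigcup_n\Phi_n$.
\end{lem}

\begin{proof}
For $v\notin S$ the group $H^1(k_v,A)\{\ell\}$ is finite. Hence every divisible subgroup of
$H^1(k,A)\{\ell\}$ lies in $W$, as in \cite{hs}, Section 4. Moreover ${}_\ell W$ is a
quotient of the finite group $H^1(\Gamma_S,{}_\ell A)$. So $W$ is the sum of a divisible
group and a finite group, which gives the first equality.

As $S$ is finite, the direct limit of the groups $\Sha^1_S({}_nA^*)$ is
$\Sha^1_S(A^*\{\ell\})$. For $v\notin S$ the endomorphism ${\rm Frob}_v-1$ of $A^*\{\ell\}$
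has finite kernel, hence is surjective. A class in $H^1(k_v,A^*\{\ell\})$ is therefore
unramified if and only if it is zero. Thus $\Sha^1_S(A^*\{\ell\})$ is the group of
everywhere locally trivial classes in $H^1(k,A^*\{\ell\})$, which gives the second
equality.
\end{proof}

\begin{rema}\label{away}
The kernel of $H^1(k_v,A\{\ell\})\to H^1(k_v,A)$ is $A(k_v)\otimes\Q_\ell/\Z_\ell$, and it
vanishes unless $v$ divides $\ell$. So the difference between $\Sha(A)\{\ell\}$ and
$\Shaf(A)\{\ell\}$ comes only from the places above $\ell$.

In particular, suppose that the closure of $A(k)$ has finite index in
$\prod_{v|\ell}A(k_v)$. Then $A(k)\otimes\Q_\ell/\Z_\ell$ maps onto the sum of these
kernels, and the two groups coincide. This is the situation considered in \cite{hs},
Section 4.
\end{rema}

\section{A family of hyperelliptic curves}\label{family}

From now on fix $g\geq2$ and put $n=2g+2$. We consider separable polynomials
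$$
f=x^n+a_{n-1}x^{n-1}+\dots+a_1x+e^2,\qquad e\neq0.
$$
They are parametrized by the points $(a_1,\dots,a_{n-1},e)$ of an open subset $V$ of affine
$n$-space. For $d\in k^\times$ let $X_d$ be the smooth projective curve with equation
$y^2=d\,f(x)$, and let $J_d=\Pic^0_{X_d}$ be its Jacobian. On $X_1$ we have the rational
divisor
$$
D=(0,e)-\infty^+,
$$
where $\infty^+$ is the point at infinity at which $y/x^{g+1}=1$.

Let $\Omega\subset\kbar$ be the set of roots of $f$. We view subsets of $\Omega$ as
elements of the $\Gamma$-module $\F_2^\Omega$. Let $M_0$ be the submodule of subsets of
even cardinality, and put $M=M_0/\langle\Omega\rangle$. As usual, ${}_2J_d=M$ for every
$d$, and the Weil pairing is $(T,T')\mapsto|T\cap T'|\bmod2$.

Choose a square root $\sqrt\omega$ of each $\omega\in\Omega$, and set
$$
\tilde b(\sigma)=\{\sigma\omega:\ \sigma(\sqrt\omega)=-\sqrt{\sigma\omega}\}\qquad
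(\sigma\in\Gamma).
$$
This is a cocycle, and it takes values in $M_0$ because $\prod\sqrt\omega=\pm e$ lies in
$k$.

Fix two distinct finite places $v_0,v_1$ whose residue fields have odd order at least
$4g^2$, and a uniformizer $\pi$ at $v_0$. We impose three conditions on $f$.

\smallskip
\begin{itemize}
\item[(i)] $\Gal(k(\Omega)|k)=S_n$, and $\tilde b$ maps $\Gal(\kbar|k(\Omega))$ onto
$M_0$.
\item[(ii)] The polynomial $\pi^{-n}f(\pi x)$ is integral at $v_0$, with unit constant term
and separable reduction.
\item[(iii)] At $v_1$ the polynomial $f$ is integral, $e$ is a unit, and $\disc f$ has
valuation $1$.
\end{itemize}
\smallskip

By (i) and Zarhin's theorem \cite{zarhin}, the geometric endomorphism ring of $J_d$ is
$\Z$, so $J_d$ is absolutely simple. By (iii), the reduction of $f$ at $v_1$ has one double
root and is otherwise separable.

\begin{lem}\label{choose}
For each $v|2$ let $U_v\subset V(k_v)$ be a nonempty open subset. The points of $V(k)$ that
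lie in every $U_v$ and satisfy {\rm(i)--(iii)} are Zariski dense in $V$.
\end{lem}

\begin{proof}
Conditions (ii) and (iii) are open in $V(k_{v_0})$ and $V(k_{v_1})$ respectively. To
satisfy (ii), lift a monic separable polynomial with constant term $1$ from the residue
field and rescale. To satisfy (iii), take $((x-1)^2-\pi_1)h(x)$. Here $\pi_1$ is a
uniformizer, and $h$ is monic and integral with $h(0)=1$ and with separable reduction not
vanishing at $1$.

Now let $M_0\rtimes S_n$ act on variables $t_1,\dots,t_n$ by even sign changes and
permutations. The field of invariants is generated by the elementary symmetric functions of
the $t_i^2$ together with $t_1\cdots t_n$. So (i) holds at the generic point of $V$. We
conclude by Hilbert's irreducibility theorem with weak approximation \cite{ekedahl}.
\end{proof}

Fix $f$ satisfying (i)--(iii). Let $S$ be a finite set of places, not containing $v_1$,
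that contains $v_0$, the archimedean places, those above $2$ and those with residue field
of order less than $4g^2$. We also require $f$ to be integral and $e\cdot\disc f$ to be a
unit outside $S\cup\{v_1\}$.

Call a place $q\notin S\cup\{v_1\}$ \emph{admissible} if $f$ has a root in $k_q$ and every
root $\omega$ of $f$ in $\kbar_q$ is a square in $k_q(\omega)$. Call $d\in k^\times$
\emph{admissible} if
\begin{itemize}
\item $d$ is a nonsquare unit at $v_0$ and a square at the other places of $S$;
\item $d$ is a unit at every place outside $S$ that is not admissible (in particular at
$v_1$).
\end{itemize}
The next lemma will supply admissible elements.

\begin{lem}\label{cheb}
Let $c:\Gamma\to M$ be a cocycle. Let $N_c$ be the finite Galois extension of $k$ fixed by
the kernel of
$$
(\tilde b,c):\Gal(\kbar|k(\Omega))\to M_0\oplus M.
$$
Let $S'\supset S$ be a finite set of places not containing $v_1$, let $t\in k^\times$ be a
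unit at the finite places of $S'$, and let $\sigma\in\Gal(N_c|k)$.

Then there is a principal prime ideal $q=(\varpi)$ outside $S'\cup\{v_1\}$, unramified in
$N_c$ with Frobenius conjugate to $\sigma$, such that $\varpi/t$ is a square at every place
of $S'$.
\end{lem}

\begin{proof}
The module $M_0$ is generated by the two-element subsets. These are permuted transitively
by $S_n$ and satisfy $\{1,2\}+\{2,3\}=\{1,3\}$. Hence $M_0$ and $M$ have zero
$S_n$-coinvariants. The transposition $(i\,j)$ acts on $M$ as the symplectic transvection
along $\{i,j\}$. So a nonzero submodule of $M$ contains some $\{i,j\}$, and $M$ is
irreducible.

By (i), the $S_n$-module $\Gal(N_c|k(\Omega))$ is thus an extension of $M_0$ by $0$ or $M$,
and its coinvariants vanish. The maximal abelian subextension of $N_c|k$ is therefore
$k(\sqrt{\disc f})$, which is ramified at $v_1$.

Take a modulus $\mathfrak m$ with support in $S'$, divisible by all the finite places of
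$S'$, such that the elements congruent to $1$ modulo $\mathfrak m$ are squares at all
places of $S'$. Its ray class field is unramified at $v_1$, hence linearly disjoint from
$N_c$. By Chebotarev's theorem there are infinitely many primes with Frobenius conjugate to
$\sigma$ in the ray class of the ideal $(t)$.
\end{proof}

Apply the lemma with $c=0$, $S'=S$, $\sigma=1$, and with $t$ a nonsquare at $v_0$ and a
square at the other places of $S$. The resulting $\varpi$ is admissible, so admissible
elements exist.

For any $d$, the quaternion algebra $\mathcal A=(d,x)$ is unramified on $X_d$, since $d$ is
a square in the residue fields of the zeros and poles of $x$. So it defines an element of
$\Br X_d$.

\begin{prop}\label{brauer}
Let $d$ be admissible. Then $X_d$ has points everywhere locally. Over $k_v$ the class
$\mathcal A$ vanishes for $v\neq v_0$, and it equals the constant class $(d,\pi)$, of
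invariant $1/2$, for $v=v_0$. In particular, $X_d$ has no zero-cycle of degree $1$.
\end{prop}

\begin{proof}
At the places of $S\setminus\{v_0\}$ the points at infinity are rational. At an admissible
place there is a rational Weierstrass point. At the remaining places $d$ is a unit and the
residue field has order at least $4g^2$. The reduction of $X_d$ there is smooth, except at
$v_1$, where it is geometrically irreducible with one node. The Weil bounds, applied to the
normalization, give a smooth point of the reduction, and this point lifts.

We turn to $\mathcal A$. It clearly vanishes at the places of $S\setminus\{v_0\}$, so let
$v$ be any other place. By Lichtenbaum's duality theorem \cite{licht}, a Brauer class on a
smooth projective curve over $k_v$ is zero if it vanishes at all closed points. It
therefore suffices to check the assertion at a closed point $P$, with residue field $E$. If
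$d$ is a square in $E$, both classes to be compared vanish at $P$. Assume it is not, so
that $x(P)\in E^\times$.

Put $u=x(P)$ and $f_v=f$ if $v\neq v_0$. Put $u=x(P)/\pi$ and $f_v=\pi^{-n}f(\pi x)$ if
$v=v_0$. We must show that $(d,u)=0$ in $\Br E$. We know that $d\,f_v(u)$ is a square, and
that $f_v$ is monic and integral of even degree, with constant term the square of a unit.
If $u$ were not a unit, then $f_v(u)$ would be a nonzero square, and so would $d$. Thus $u$
is a unit, and $(d,u)=0$ whenever $d$ has even valuation in $E$.

If this valuation is odd, then $v$ is admissible and $f(u)$ is not a unit. By Hensel's
lemma $u$ is congruent to a root $\omega\in E$ of $f$. As $\omega$ is a square in $E$, so
is $u$, and again $(d,u)=0$.

The invariants of $\mathcal A$ on a zero-cycle of degree $1$ would thus add up to $1/2$,
against the reciprocity law.
\end{proof}

Write $\alpha_d\in\Sha(\Alb_{X_d})$ for the class of $\Alb^1_{X_d}$. It is killed by $2$,
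since $X_d$ has a zero-cycle of degree $2$. Let $\kappa\in H^1(k,M)$ be the Kummer class of
$[D]\in J_1(k)$, and let $\beta_d$ be its image in $H^1(k,J_d)$ under $M={}_2J_d\subset
J_d$.

\begin{cor}\label{pairing}
For admissible $d$ we have $\beta_d\in\Sha(J_d)$ and
$\langle\alpha_d,\beta_d\rangle=1/2$.
\end{cor}

\begin{proof}
Identify $\Xbar_d$ with $\Xbar_1$. Then $\sigma\in\Gamma$ acts on $J_d$ as
$\chi(\sigma)\sigma$, where $\chi$ is the character of $k(\sqrt d)|k$. On $X_d$ the divisor
of $x$ is the norm of $D$ from $k(\sqrt d)$. Hence the image of $\mathcal A$ in
$H^1(k,\Pic\Xbar_d)$ is given by the cocycle equal to $0$ where $\chi=1$ and to $[D]$ where
$\chi=-1$. Choose $D_1\in J_1(\kbar)$ with $2D_1=[D]$. Adding the coboundary
$\sigma\mapsto\chi(\sigma)\sigma D_1-D_1$ turns this cocycle into
$\sigma\mapsto\sigma D_1-D_1$, which represents $\kappa$. So $\mathcal A$ and $\beta_d$
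have the same image in $H^1(k,\Pic\Xbar_d)$.

Since $X_d(k_v)\neq\emptyset$, the group $H^1(k_v,J_d)$ injects into the $H^1$ of the
geometric Picard group over $k_v$. As $\mathcal A$ is constant over each $k_v$, we get
$\beta_d\in\Sha(J_d)$. Finally, Manin's formula (\cite{sko}, Theorem 6.2.3), applied to
$\Alb^1_{X_d}$ and pulled back to $X_d$, gives
$$
\langle\alpha_d,\beta_d\rangle=\pm\sum_v\inv_v\mathcal A(P_v)=1/2
$$
for any adelic point $(P_v)$ of $X_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $b)$]
For $v|2$ let $U_v\subset V(k_v)$ be the set where $[D]\in2J_1(k_v)$. It is open, because
the halves of $[D]$ form a finite \'etale cover of $V$. To see that it is nonempty, take a
hyperelliptic curve of genus $g$ over $k_v$, with Jacobian $J$, that has a rational
non-Weierstrass point $P$. As $2J(k_v)$ is open, it contains $[P'-P]$ for a rational point
$P'\neq P$ close to $P$. Now choose coordinates in which $x(P')=0$ and $P=\infty^+$.

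Take $f$ as in Lemma \ref{choose} and any admissible $d$. The image of $\kappa$ in
$H^1(k_v,J_d\{2\})$ vanishes for $v|2$ by the choice of $U_v$. It vanishes at all other
places by Corollary \ref{pairing} and Remark \ref{away}. Hence $\beta_d\in\Shaf(J_d)$.
Since $\langle\alpha_d,\beta_d\rangle\neq0$, Theorem \ref{duality} shows that (\ref{ab})
does not split for $X_d$. The density statement holds because $V$ dominates the moduli
space of hyperelliptic curves.
\end{proof}

\section{Bashmakov redivivus}

We now prove Theorem \ref{main} $a)$. Fix a place $v_2$ above $2$ and write $F=k_{v_2}$. In
place of the $2$-adic condition just used, we impose the following one.

\smallskip
\begin{itemize}
\item[(iv)] The algebra $E=F[x]/(f)$ is a field containing no quadratic extension of $F$,
and the class $\theta$ of $x$ does not lie in $F^\times E^{\times2}$.
\end{itemize}

\begin{lem}\label{dyadic}
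Condition {\rm(iv)} defines a nonempty open subset of $V(F)$.
\end{lem}

\begin{proof}
Openness follows from Krasner's lemma. Put $\delta=[F:\Q_2]$. For an extension $E_0|F$ of
degree $m$, the $\F_2$-space $E_0^\times/E_0^{\times2}$ has dimension $m\delta+2$. So the
kernel of the norm to $F^\times/F^{\times2}$ has dimension at least $(m-1)\delta$.

We first construct an extension of degree $n$ with no quadratic subextension. Write
$n=2^am$, where either $m\geq3$ is odd or $m=4$. In odd degree $m$ any extension will do.
For $m=4$, take a nonsquare with square norm in the unramified cubic extension of $F$.
Adjoining the square roots of its conjugates gives an $A_4$-extension of $F$, whose quartic
subfields have the required property.

Next, suppose $E_0$ has degree at least $3$ and no quadratic subextension. Choose
$u\in E_0^\times$ outside $F^\times E_0^{\times2}$. Then $E_0(\sqrt u)$ has no quadratic
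subextension over $F$ either. Repeating this step gives a suitable field $E$ of degree $n$.

Since $(n-1)\delta>\delta+2$, there is $\theta\in E^\times$ with square norm that lies
outside $F^\times E^{\times2}$. After a small perturbation it generates $E$, and we take
for $f$ its minimal polynomial.
\end{proof}

By Lemma \ref{choose} we may fix $f$ satisfying (i)--(iv). Put
$M^+=\F_2^\Omega/\langle\Omega\rangle$. The parity of the cardinality gives an exact
sequence
\begin{equation}\label{parity}
0\to M\to M^+\to\F_2\to0.
\end{equation}
Let $w\in H^1(k,M)$ be the coboundary of $1$, and let $b\in H^1(k,M)$ be the class induced
by $\tilde b$.

\begin{lem}\label{indep}
Let $c:\Gamma\to M$ be a cocycle whose class is nonzero but vanishes over $F$. Then
$(\tilde b,c)$ maps $\Gal(\kbar|k(\Omega))$ onto $M_0\oplus M$.
\end{lem}

\begin{proof}
We first show that $w$, $b$ and $b+w$ are nonzero over $F$. By (iv), the group
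$\Gamma_{v_2}$ acts transitively on $\Omega$ and preserves no partition into two nonempty
parts. So it has no nonzero invariants in $M^+$, and (\ref{parity}) shows that $w\neq0$
over $F$. By Kummer theory $E^\times/F^\times E^{\times2}$ injects into $H^1(F,M^+)$. The
image of $b$ in $H^1(F,M^+)$ is the class of $\theta$, which is nonzero, while that of $w$
is zero. This proves the claim.

Next we show that $H^1(S_n,M)$ has order at most $2$. Let $z$ be a cocycle and $s=(i\,j)$ a
transposition. Then $z(s)\in M^s$, and $(s-1)M$ is spanned by $\{i,j\}$. For $t$ in the
group $S_{n-2}$ fixing $i$ and $j$, the relation $st=ts$ gives $(t-1)z(s)=(s-1)z(t)$. So
the image of $z(s)$ in $M^s/(s-1)M$ is $S_{n-2}$-invariant. This quotient is the analogue
of $M$ on $n-2\geq4$ letters, and has no nonzero invariants. Thus $z(s)$ is $0$ or
$\{i,j\}$. Since $n-1$ transpositions generate $S_n$, the space of cocycles has dimension
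at most $n-1$. The coboundaries form a subspace of dimension $n-2$, so the bound follows.
Consequently $0$ and $w$ are the only classes in $H^1(k,M)$ that vanish over $k(\Omega)$.

Suppose now that the lemma fails. As $M$ is irreducible, (i) shows that
$c=\varphi\circ\tilde b$ on $\Gal(\kbar|k(\Omega))$ for some $S_n$-linear map
$\varphi:M_0\to M$. This map kills the invariant element $\Omega$, so it comes from an
endomorphism of $M$. That endomorphism preserves each line $(s-1)M$, hence is $0$ or $1$.
Therefore the class of $c$ is one of $0$, $w$, $b$, $b+w$, and each case contradicts the
hypothesis.
\end{proof}

For a place $v$, let $L_v(d)\subset H^1(k_v,M)$ be the image of $J_d(k_v)/2$ under the
Kummer map. By Tate's local duality it is isotropic for the cup product. It depends only on
the class of $d$ in $k_v^\times/k_v^{\times2}$. We need two standard facts, which for
elliptic curves appear in \cite{mr}, Section 2.

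\begin{lem}\label{local}
Let $v\notin S$.

$a)$ If $d$ is a unit at $v$, then $L_v(d)$ is the unramified subgroup $H^1_\nr(k_v,M)$.

$b)$ If $v\neq v_1$ and $d$ has odd valuation at $v$, then
$L_v(d)\cap H^1_\nr(k_v,M)=0$.
\end{lem}

\begin{proof}
As $v$ is odd, $J_d(k_v)/2$ equals $J_d(k_v)\{2\}/2$. It has the same order as
$M^{\Gamma_v}$, and so does $H^1_\nr(k_v,M)$.

In case $a)$ the curve has a regular model with geometrically integral special fibre; at
$v_1$ this follows from (iii). The N\'eron model of $J_d$ therefore has connected special
fibre, and $J_d(k_v^\nr)$ is $2$-divisible. So Kummer classes are unramified, and the
orders agree.

In case $b)$ the inertia group acts on $J_d\{2\}$ through $\pm1$, and nontrivially. Hence
$J_d(k_v^\nr)\{2\}=M$. Thus no nonzero point of $J_d(k_v)\{2\}$ is divisible by $2$ over
$k_v^\nr$.
\end{proof}

Consider the finite group
$$
R_d=\{c\in H^1(k,M):\ c_v\in L_v(d)\text{ for all }v,\text{ and }c_{v_2}=0\}.
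$$

\begin{prop}\label{shrink}
If $d$ is admissible and $R_d\neq0$, there is an admissible $d'$ such that $R_{d'}$ is a
proper subgroup of $R_d$.
\end{prop}

\begin{proof}
Take a nonzero class in $R_d$, and let $c$ denote both the class and a cocycle representing
it. Choose $\sigma\in\Gamma$ acting on $\Omega$ as a cycle of length $n-2$. Because
$\sigma$ has a fixed point, it sends no subset to its complement. So $M^\sigma$ is spanned
by the pair of fixed points, and $M/(\sigma-1)M$ has dimension $1$. By Lemma \ref{indep} we
may multiply $\sigma$ on the left by an element of $\Gal(\kbar|k(\Omega))$ to achieve
$$
\tilde b(\sigma)=0,\qquad c(\sigma)\notin(\sigma-1)M.
$$

Apply Lemma \ref{cheb} to this $\sigma$, with $t=1$ and with $S'$ the union of $S$ and the
finite places at which $d$ is not a unit. We obtain a prime $q=(\varpi)$, and we put
$d'=d\varpi$. The equality $\tilde b(\sigma)=0$ says that
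$\sigma(\sqrt\omega)=\sqrt{\sigma\omega}$ for all $\omega$. So any power of $\sigma$ that
fixes $\omega$ also fixes $\sqrt\omega$. Since $\sigma$ has a fixed point in $\Omega$, the
place $q$ is admissible, and hence so is $d'$.

We have $L_v(d')=L_v(d)$ for all $v\neq q$. For $v\in S'$ this holds because $\varpi$ is a
square at $v$, and at the other places it follows from Lemma \ref{local} $a)$.

Now let $c'\in R_{d'}$. By isotropy, the class $c\cup c'\in\Br k$ vanishes at every
$v\neq q$. By reciprocity it also vanishes at $q$. But $c_q$ generates
$$
H^1_\nr(k_q,M)\cong M/(\sigma-1)M,
$$
and this subgroup is its own orthogonal complement. Thus $c'_q$ is unramified. Since it
also lies in $L_q(d')$, Lemma \ref{local} $b)$ gives $c'_q=0$. It follows that $c'\in R_d$
and $c'\neq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $a)$ and Corollary \ref{corbash}]
Starting from any admissible element and applying the proposition repeatedly, we find an
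admissible $d$ with $R_d=0$.

Let $\xi\in H^1(k,J_d\{2\})$ be everywhere locally trivial and killed by $2$. It comes from
a class $c\in H^1(k,M)$ with $c_v\in L_v(d)$ for all $v$. We saw in the proof of Lemma
\ref{indep} that $M^+$, and hence $M$, has no nonzero $\Gamma_{v_2}$-invariants. So
$J_d(F)\{2\}=0$, and $H^1(F,M)$ injects into $H^1(F,J_d\{2\})$. Hence $c_{v_2}=0$, so
$c\in R_d=0$ and $\xi=0$. This shows that $\Shaf(J_d)\{2\}=0$.

The class $\alpha_d$ is killed by $2$, so it is orthogonal to all of $\Shaf(J_d)$. By
Theorem \ref{duality} it lies in $\Div H^1(k,\Alb_{X_d})$, and (\ref{ab}) splits for $X_d$.
By Proposition \ref{brauer}, the curve $X_d$ has points everywhere locally and no
zero-cycle of degree $1$. Density follows from Lemma \ref{choose} as before. Finally,
$\langle\alpha_d,\beta_d\rangle=1/2$ and $2\beta_d=0$, so $\alpha_d$ is not divisible by
$2$ in $\Sha(\Alb_{X_d})$.
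\end{proof}

\section{Relation with the full fundamental group}

For the curves of Theorem \ref{main} $a)$, sequence (\ref{ab}) says nothing about
Conjecture \ref{conj}. The missing information is local. The $p$-adic Section Conjecture
states that, for a smooth projective curve of genus at least $2$ over a finite extension of
$\Q_p$, every section of the analogue of (\ref{full}) comes from a rational point. A proof
has been announced in the preprint \cite{openai}. The following is an instance of Stix's
Brauer--Manin obstruction for sections \cite{stixbm}.

\begin{prop}
Assume the $p$-adic Section Conjecture. Then {\rm(\ref{full})} does not split for any curve
$X_d$ of Section \ref{family} with $d$ admissible.
\end{prop}

\begin{proof}
Lift $\mathcal A$ to $H^2(X_d,\mu_2)$. This group equals $H^2(\pi_1(X_d),\mu_2)$, as the
genus is positive. Pulling the lift back along a section $s$ gives an element of $\Br k$.
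At each place $v$, the restriction of $s$ comes from a point $P_v\in X_d(k_v)$. For finite
$v$ this is the assumption, and for real $v$ it is the real Section Conjecture, which is a
theorem (see \cite{stixbook}). The local invariants of our element are thus the
$\inv_v\mathcal A(P_v)$. By Proposition \ref{brauer} they add up to $1/2$, which is
impossible.
\end{proof}

Granting \cite{openai}, the curves of Theorem \ref{main} $a)$ therefore satisfy Conjecture
\ref{conj}, although they have local sections everywhere and a global abelianized section.

\end{document}
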